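\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\wconn}{\widetilde{\nabla}}
\newcommand{\conn}{\overline{\nabla}}
\newcommand{\wD}{\widetilde{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\def\pf{\noindent{\textit{Proof:} }}
\def\qed{\hfill{Q.E.D.}\smallskip}

\begin{document}

\title{On A Monotone Quasi-local Energy-momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under the dominant energy condition, we attach an energy-momentum
4-vector to any bounded domain of an initial data set and any point
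of observation in it. No boundary condition or reference embedding
is needed. The vector is future causal, increases with the domain,
and vanishes only for flat data. It tends to the ADM energy-momentum
for distant observers, and has the Bel-Robinson limit on small
vacuum balls. It also bounds Zhang's quasi-local energy from below,
and we find all data for which that energy is zero.
\end{abstract}

\maketitle

\section{Introduction}

Following Brown and York \cite{BY}, many quasi-local masses compare
a spacelike 2-surface with an isometric copy in flat spacetime.
Positivity theorems of this kind were proved in
\cite{ST,LY,WY,AKY} and, for spin data of all dimensions, in
\cite{C}. They require a spacelike mean curvature vector and a
convexity or admissibility condition. Another line of work
\cite{DM,Z1,Z2,Z3,Lo} starts from Witten's argument \cite{W,PT}. In
\cite{Z3}, Zhang defined an energy $E^{loc}$ and the length
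$|P^{loc}|$ of a momentum for a boundary sphere of a compact initial
data set. He proved $E^{loc}\geq |P^{loc}|$ when all boundary
components are spheres satisfying apparent horizon conditions,
provided that one of these conditions is strict or the mean
curvature of the slice has a suitable sign. He also proved that
$E^{loc}=0$ forces the spacetime curvature to vanish at the points
of the sphere.

Zhang's aim was a mass which grows with the region. This property
was conjectured in \cite{Z1} and left open in \cite{Z3}, where the
momentum also has no direction. The monotonicity theorems known to
us all restrict the regions being compared. The Hawking mass
increases along special flows \cite{H,HI}, some spinorial energies
increase along null hypersurfaces \cite{LV,DM}, and Bartnik's mass
\cite{B} needs a condition which excludes horizons.

In this note we define a 4-vector $\PP(\Omega,x)$ for every bounded
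domain $\Omega$ and every point $x\in\Omega$, regarded as the
position of an observer. Nothing is assumed about the topology,
curvature or regularity of $\partial\Omega$. The vector is future
causal, and so is $\PP(\Omega_2,x)-\PP(\Omega_1,x)$ for \emph{all}
nested domains $\Omega_1\subset\Omega_2$; we determine the cases of
equality (Theorem \ref{main}). It converges to the ADM
energy-momentum when the domain exhausts the slice and the observer
moves far out (Theorem \ref{adm}), and it has the expected small
sphere limits (Theorem \ref{small}). We then strengthen Zhang's
theorem. The sign and strictness assumptions are removed, the lower
bound zero is replaced by our energy-momentum, and $E^{loc}=0$
implies that the whole initial data set embeds in the Minkowski
spacetime (Theorem \ref{zhang}).

For an observer at a fixed position, the total mass differs from the
ADM mass by a redshift factor. This cannot be avoided. In Section 4
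we use Bartnik's observation that a region can be hidden behind a
small neck to show that unconditional monotonicity, strict
positivity and an exact ADM limit for a fixed observer are
incompatible. The same example disproves the conjecture of \cite{Z1}
for Zhang's own mass.

Our construction applies the extremal description of the Bergman
kernel \cite{Be} to Witten's integral. Szabados \cite{S2} minimized
the same integral, with an $L^2$ normalization, to define the mass
of a closed universe. A momentum based at a point was obtained on
light cones by Bergqvist and Ludvigsen \cite{BL}, and Hayward
\cite{H} suggested that gravitational energy may need a reference
point.

\section{Dirac-Witten equations}

Let $(M,g,p)$ be a smooth, connected, oriented 3-dimensional initial
data set which is noncompact or has boundary. Let $e_0$ be the
future unit normal, $\{e_j\}$ an oriented orthonormal frame, and
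$p_{jk}=\widetilde g(\wconn_je_0,e_k)$, where $\widetilde g$ is the
spacetime metric. Put
\[
\mu=\tfrac12\big(R+(\tr p)^2-|p|^2\big),\qquad
J=\operatorname{div}p-d\tr p .
\]
\emph{The dominant energy condition $\mu\geq|J|$ is assumed
throughout.}

Fix a spin structure. Let $\s$ be the rank two bundle of Weyl
spinors along $M$, with its positive definite product
$\langle\,,\rangle$, linear in the second slot. The endomorphisms
$\sigma_j=-e_0\cdot e_j\cdot$ are Hermitian, and we choose the
chirality so that
$\sigma_j\sigma_k=\delta_{jk}+\ii\epsilon_{jkl}\sigma_l$. With
$\conn$ the Levi-Civita connection of $g$, the spacetime connection
and the Dirac-Witten operator (multiplied by $-e_0$) are
\[
\wconn_j=\conn_j+\tfrac12p_{jk}\sigma_k,\qquad
\wD=\sigma_j\wconn_j=\sigma_j\conn_j+\tfrac12\tr p .
\]
They satisfy the Weitzenb\"ock formula \cite{W,PT}
\begin{equation}\label{weitz}
\wD^*\wD=\wconn^*\wconn+\T,\qquad
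\T=\tfrac12(\mu+J_k\sigma_k)\geq0 .
\end{equation}
We call $\psi$ \emph{harmonic} if $\wD\psi=0$, and \emph{parallel}
if $\wconn\psi=0$. A nonzero parallel spinor has no zeros, and
satisfies $\T\psi=0$ by (\ref{weitz}). The associated future null
vector
\[
V(\psi)=|\psi|^2e_0+\langle\psi,\sigma_k\psi\rangle e_k
\]
is then parallel along $M$.

A \emph{domain} is a connected open subset of the interior of $M$.
It is \emph{bounded} if its closure in $M$ is compact. Put
\[
\E_\Omega(\psi,\eta)=\frac1{4\pi}\int_\Omega
\langle\wconn\psi,\wconn\eta\rangle+\langle\psi,\T\eta\rangle,
\qquad \E_\Omega(\psi)=\E_\Omega(\psi,\psi),
\]
and let $\Hh(\Omega)$ be the space of harmonic spinors on $\Omega$
with $\E_\Omega(\psi)<\infty$.

\begin{proposition}\label{compact}
Let $\Omega$ be a domain, $x\in\Omega$, $K\subset\Omega$ compact and
$k\geq0$. There is a constant $C$ such that
\[
\|\psi\|^2_{C^k(K)}\leq C\big(\E_\Omega(\psi)+|\psi(x)|^2\big)
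\qquad\mbox{for all }\psi\in\Hh(\Omega).
\]
Hence $\Hh(\Omega)$ is a Hilbert space with squared norm
$\E_\Omega(\psi)+|\psi(x)|^2$.
\end{proposition}

\pf Choose a compact connected smooth region $K'\subset\Omega$ whose
interior contains $K$ and $x$. By interior elliptic estimates it
suffices to bound $\|\psi\|_{L^2(K')}$. If there is no such bound,
there are harmonic $\psi_n$ with $\|\psi_n\|_{L^2(K')}=1$,
$\|\wconn\psi_n\|_{L^2(K')}\to0$ and $\psi_n(x)\to0$. By Rellich's
theorem a subsequence converges in $L^2(K')$, and hence smoothly in
the interior, to a parallel spinor of norm one. It vanishes at $x$,
which is impossible. Completeness follows from the estimate and
Fatou's lemma. \qed

The closure of a bounded domain $\Omega$ lies in a compact connected
smooth region with nonempty boundary. The double of this region is a
closed spin manifold $X$ with $X\setminus\overline\Omega\neq\emptyset$.
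We extend $g$ and $p$ smoothly to $X$; no energy condition is needed
outside $\Omega$. The next proposition is a version of the duality
argument in the Lax-Malgrange approximation theorem \cite{Ma}.

\begin{proposition}\label{runge}
Let $O\subset X$ be connected and open, $U\subset O$ nonempty and
open, $x\in O$ and $\lambda\in\s_x$. Let $\Theta$ be a distribution
on $X$ such that $\Theta(\eta)=\langle\lambda,\eta(x)\rangle$ for
all smooth $\eta$ supported in $O$. Suppose that $\Theta(\eta)=0$
for all smooth $\eta$ on $X$ for which $\wD\eta$ is supported in
$U$. Then $\lambda=0$.
\end{proposition}

\pf Since $\Theta$ annihilates $\ker\wD$, the Fredholm alternative
gives a distribution $G$ with $\wD^*G=\Theta$. If
$f\in C_c^\infty(U,\s)$ is orthogonal to $\ker\wD^*$, then
$f=\wD\eta$ for a smooth $\eta$, so $G(f)=\Theta(\eta)=0$. As
$\ker\wD^*$ is finite dimensional, $G$ agrees on $U$ with one of its
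elements. After subtracting this element we have $G=0$ on $U$.

On the connected set $O\setminus\{x\}$ we have $\wD^*G=0$. The
operator $\wD\wD^*$ has scalar principal symbol, so unique
continuation \cite{A} gives $G=0$ there. Thus $G|_O$ is a finite sum
of derivatives of the delta function at $x$. If it were nonzero,
ellipticity would make $\wD^*G$ a distribution of order at least one
at $x$. But $\Theta|_O$ has order zero. So $G|_O=0$ and $\lambda=0$.
\qed

Now let $M$ be compact, with boundary
$\Sigma=\Sigma_1\cup\dots\cup\Sigma_l$. Let $\nu$ be the outward
normal, $\{e_a\}$ a tangent frame,
$h_{ab}=g(\conn_a\nu,e_b)$ and $H=\tr h$. The intrinsic spin
connection of $\Sigma$ is
$\nabla_a=\conn_a+\frac12h_{ab}\sigma_\nu\sigma_b$. Put
\[
D=-\sigma_\nu\sigma_a\nabla_a,\qquad
W=H+\tr(p|_\Sigma)\,\sigma_\nu-p_{a\nu}\sigma_a .
\]
Then $-\sigma_\nu\sigma_a\wconn_a=D-\frac12W$, and integration of
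(\ref{weitz}) gives
\begin{equation}\label{boundary}
4\pi\,\E_M(\phi)=\int_\Sigma\big\langle\phi,(D-\tfrac12W)\phi\big\rangle
\qquad\mbox{if }\wD\phi=0 .
\end{equation}
The operator $D$ is self-adjoint. Both $D$ and $\sigma_a$
interchange the eigenbundles $\s^{\pm}$ of $\sigma_\nu$. Hence, for a
section $\phi$ of $\s^\varepsilon$, $\varepsilon=\pm1$,
\begin{equation}\label{chiral}
\big\langle\phi,(D-\tfrac12W)\phi\big\rangle
=-\tfrac12\big(H+\varepsilon\tr(p|_\Sigma)\big)|\phi|^2 .
\end{equation}
The line bundles $\s^\pm$ are the half-spinor bundles of $\Sigma$.
Up to sign, their degree on $\Sigma_i$ is half the Euler
characteristic. So they have a section without zeros only if
$\Sigma_i$ is a torus.

The apparent horizon conditions of \cite{Z3} say that there are
signs $\varepsilon_i$ with
\begin{equation}\label{horizon}
\theta_i:=H+\varepsilon_i\tr(p|_{\Sigma_i})\geq0
\quad\mbox{on }\Sigma_i,\qquad 1\leq i\leq l .
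\end{equation}

\begin{proposition}\label{exist}
Suppose that (\ref{horizon}) holds and some $\Sigma_i$ is not a
torus. For each smooth spinor $\phi_0$ on $\Sigma$ there is a unique
smooth harmonic spinor $\phi$ on $M$ with
$\phi-\phi_0\in\s^{\varepsilon_i}$ on $\Sigma_i$ for all $i$.
\end{proposition}

\pf This is a local elliptic boundary condition
\cite[Section 7.5]{BB}. The problem is therefore Fredholm, and its
solutions are smooth. If $\phi_0=0$, then (\ref{boundary}) and
(\ref{chiral}) give $\E_M(\phi)\leq0$, so $\phi$ is parallel. It has
a zero on the component which is not a torus. Hence $\phi=0$.

The cokernel consists of the $\eta$ with $\wD^*\eta=0$ and
$\eta\in\s^{-\varepsilon_i}$ on $\Sigma_i$. Now $-\wD^*$ is the
Dirac-Witten operator of $(M,g,-p)$. These data satisfy the dominant
energy condition, and (\ref{horizon}) with the signs
$-\varepsilon_i$. So $\eta=0$ by the same argument. \qed

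\section{Quasi-local quantities}

Let $\Omega$ be a bounded domain and $x\in\Omega$. Evaluation at $x$
maps $\Hh(\Omega)$ onto $\s_x$. Indeed, if $\lambda$ is orthogonal to
the image, then Proposition \ref{runge} with $O=X$,
$U=X\setminus\overline\Omega$ and
$\Theta(\eta)=\langle\lambda,\eta(x)\rangle$ shows that $\lambda=0$.
By Proposition \ref{compact}, for every $\xi\in\s_x$ the minimum
\begin{equation}\label{Q}
Q_{\Omega,x}(\xi)=\min\big\{\E_\Omega(\psi):\psi\in\Hh(\Omega),\
\psi(x)=\xi\big\}
\end{equation}
is attained at a unique spinor $\psi_\xi$, which depends linearly on
$\xi$. Thus $Q_{\Omega,x}$ is a Hermitian form on $\s_x$, and
\begin{equation}\label{EL}
\E_\Omega(\psi_\xi,\eta)=Q_{\Omega,x}(\xi,\eta(x))
\qquad\mbox{for all }\eta\in\Hh(\Omega).
\end{equation}
Since $1,\sigma_1,\sigma_2,\sigma_3$ is a real basis of the Hermitian
endomorphisms, such a form is the same as a spacetime vector at $x$.

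\begin{definition}
The quasi-local energy-momentum of $\Omega$ observed at $x$ is the
vector $\PP(\Omega,x)=Ee_0+P_ke_k$ determined by
\[
Q_{\Omega,x}(\xi)=-\widetilde g\big(\PP(\Omega,x),V(\xi)\big)
=E|\xi|^2-P_k\langle\xi,\sigma_k\xi\rangle,\qquad\xi\in\s_x .
\]
The quasi-local mass is $m(\Omega,x)=\sqrt{E^2-|P|^2}$.
\end{definition}

\begin{remark}
Only the data and spin structure on $\Omega$ enter the definition.
By (\ref{boundary}), $Q_{\Omega,x}(\xi)$ is the limit of the
Nester-Witten integrals of $\psi_\xi$ over the boundaries of smooth
regions exhausting $\Omega$. When $m>0$, the inverse of
$Q_{\Omega,x}$ is the value at $(x,x)$ of the reproducing kernel of
$(\Hh(\Omega),\E_\Omega)$.
\end{remark}

\begin{theorem}\label{main}
Let $\Omega$ and $\Omega_1\subset\Omega_2$ be bounded domains
containing $x$.
\begin{itemize}
\item[(a)] $E(\Omega,x)\geq|P(\Omega,x)|$. Equality holds if and only
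if $\Omega$ carries a nonzero parallel spinor.
\item[(b)] If $E(\Omega,x)=0$, the universal cover of $\Omega$
immerses isometrically in $\R^{3,1}$ with second fundamental form
$p$. Conversely, $\PP=0$ for every bounded domain in every spacelike
hypersurface of $\R^{3,1}$, with the induced spin structure.
\item[(c)] The vector $\PP(\Omega_2,x)-\PP(\Omega_1,x)$ is future
causal or zero. In particular $E$ and $m$ are nondecreasing in the
domain.
\item[(d)] If $\Omega_2\not\subset\overline\Omega_1$, then
$\PP(\Omega_2,x)-\PP(\Omega_1,x)$ is timelike, null or zero according
as $\PP(\Omega_2,x)$ is. In particular $m(\Omega_1,x)<m(\Omega_2,x)$
unless both masses vanish.
\end{itemize}
\end{theorem}

\pf (a) The form $Q_{\Omega,x}$ is nonnegative, and its eigenvalues
are $E\pm|P|$. The minimum in (\ref{Q}) is attained, and
$\E_\Omega(\psi)=0$ exactly for parallel $\psi$. So the null space of
$Q_{\Omega,x}$ consists of the values at $x$ of the parallel spinors.

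(b) If $E=0$, then $Q_{\Omega,x}=0$, and the parallel spinors span
$\s$. Their vectors $V(\psi)$ span $\R e_0\oplus T\Omega$, so this
bundle has a parallel isometric trivialization by $\R^{3,1}$. Its
restriction to $T\Omega$ is an $\R^{3,1}$-valued 1-form $\vartheta$,
which is closed because $\conn$ is torsion free and $p$ is
symmetric. A primitive of $\vartheta$ on the universal cover is an
isometric immersion with unit normal $e_0$, and hence with second
fundamental form $p$. The converse follows by using constant spinors
in (\ref{Q}).

(c) Write $Q_n=Q_{\Omega_n,x}$. Restricting the minimizer from
$\Omega_2$ to $\Omega_1$ gives $Q_1\leq Q_2$, which is the first
assertion. The statement about $m$ follows from the reversed
triangle inequality.

(d) We must show that $Q_2-Q_1$ and $Q_2$ have the same null space.
One inclusion follows from $0\leq Q_1\leq Q_2$. For the other,
suppose that $Q_1(\xi)=Q_2(\xi)$, and let $\psi$ be the minimizer on
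$\Omega_2$. Then
\[
Q_1(\xi)\leq\E_{\Omega_1}(\psi)\leq\E_{\Omega_2}(\psi)=Q_1(\xi).
\]
Thus $\psi$ is also the minimizer on $\Omega_1$, and it has no energy
in $\Omega_2\setminus\Omega_1$. By the Cauchy-Schwarz inequality,
$\E_{\Omega_1}(\psi,\eta)=\E_{\Omega_2}(\psi,\eta)$ for every smooth
$\eta$ on a closed manifold $X\supset\overline\Omega_2$ as in
Section 2. Consider the distribution
\[
\Theta(\eta)=Q_1(\xi,\eta(x))-\E_{\Omega_2}(\psi,\eta).
\]
If $\eta$ is supported in $O=\Omega_2$, the last term vanishes by
(\ref{weitz}). If $\wD\eta$ is supported in the nonempty open set
$U=\Omega_2\setminus\overline\Omega_1$, then $\eta$ is harmonic on
$\Omega_1$, and $\Theta(\eta)=0$ by (\ref{EL}). Proposition
\ref{runge} gives $Q_1(\xi,\cdot)=0$. Hence $Q_2(\xi)=0$. \qed

\begin{remark}
A nonzero null $\PP$ corresponds to exactly one parallel spinor up to
scale. This is the pp-wave case, which also occurs for the
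Dougan-Mason mass \cite{S1}.
\end{remark}

We turn to spatial infinity. Let $M$ be complete, without boundary,
and the union of a compact set and finitely many asymptotically flat
ends $M_\alpha$. Thus each end has coordinates $y$ with
$g-\delta=O_2(|y|^{-\tau})$ and $p=O_1(|y|^{-1-\tau})$ for some
$\tau>\frac12$, and $\mu$, $J$ are integrable. We trivialize $\s$ on
each end by the orthonormalized coordinate frame. Let
$\PP^\alpha=(E^\alpha,P^\alpha)$ and $m^\alpha$ be the ADM
energy-momentum and mass. For our sign of $p$,
\[
P^\alpha_k=-\frac1{8\pi}\lim_{s\to\infty}
\int_{|y|=s}(p_{kj}-g_{kj}\tr p)\nu^j .
\]

We use Witten's theorem in the following form \cite{W,PT,BC}. For
any constant spinors $\xi_\alpha$ there is a unique harmonic spinor
$\psi=\sum\Psi_\alpha\xi_\alpha$ on $M$ such that $\partial\psi$ and
$(\psi-\xi_\alpha)/|y|$ are square integrable on each $M_\alpha$. It
satisfies
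\begin{equation}\label{witten}
\E_M(\psi)=\sum_\alpha Q^\alpha(\xi_\alpha),\qquad
Q^\alpha(\xi)=E^\alpha|\xi|^2-P_k^\alpha\langle\xi,\sigma_k\xi\rangle
\geq0 .
\end{equation}
Here $\Psi_\alpha(x)$ is a linear map from $\mathbb C^2$ to $\s_x$.

\begin{theorem}\label{adm}
Let $\Omega_n$ be bounded domains such that every compact subset of
$M$ lies in $\Omega_n$ for all large $n$.
\begin{itemize}
\item[(a)] Let $x_n\to\infty$ in $M_\alpha$. Suppose that, for a
fixed $\delta>0$, $\Omega_n$ contains the part
$\{|y|\leq(1+\delta)|x_n|\}$ of $M_\alpha$. Then, in the asymptotic
frame,
\[
\lim_{n\to\infty}\PP(\Omega_n,x_n)=\PP^\alpha .
\]
\item[(b)] For fixed $x$, with the convention $\min\emptyset=\infty$,
\[
\lim_{n\to\infty}Q_{\Omega_n,x}(\xi)=\min\Big\{\sum
Q^\alpha(\xi_\alpha):\sum\Psi_\alpha(x)\xi_\alpha=\xi\Big\}.
\]
If there is one end and $\Psi_1(x)$ is invertible, then
$m(\Omega_n,x)\to m^1/|\det\Psi_1(x)|$.
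\item[(c)] For disjoint bounded domains $U_1,\dots,U_N$ and points
$z_k\in U_k$,
\[
m^\alpha\geq\sum_k|\det\Psi_\alpha(z_k)|\;m(U_k,z_k).
\]
\end{itemize}
\end{theorem}

\pf We begin with an estimate for a harmonic spinor $\psi$ of energy
at most $\E$, defined near the region $\{s_0/2\leq|y|\leq\rho\}$ of
an end. The number $s_0$ is large and depends only on the data. Let
$a(s)$ be the Euclidean mean of $\psi$ over $\{s/2<|y|<s\}$. For
$s_0\leq s\leq t\leq\min(2s,\rho)$, use $L^2$ norms on
$\{s/2<|y|<t\}$. The Poincar\'e inequality and
$\wconn=\partial+O(|y|^{-1-\tau})$ give
\begin{gather*}
\|\psi-a(s)\|\leq Cs\|\partial\psi\|,\\
\|\partial\psi\|\leq C\|\wconn\psi\|
+Cs^{-1-\tau}\big(\|\psi-a(s)\|+s^{3/2}|a(s)|\big).
\end{gather*}
For large $s_0$ it follows that
\begin{equation}\label{annulus}
s^{-1}\|\psi-a(s)\|+\|\partial\psi\|
\leq C\|\wconn\psi\|+Cs^{\frac12-\tau}|a(s)| .
\end{equation}
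Therefore $|a(t)-a(s)|\leq Cs^{-1/2}\E^{1/2}+Cs^{-\tau}|a(s)|$.
Summing over dyadic scales, we get for all $s_0\leq s\leq t\leq\rho$
\[
|a(t)-a(s)|\leq Cs^{-1/2}\E^{1/2}+Cs^{-\tau}\max_{[s_0,\rho]}|a| .
\]
If $s_0$ is large, this implies $\max|a|\leq C\Lambda$, where
$\Lambda=\E^{1/2}+\min_{[s_0,\rho]}|a|$. Hence
\begin{equation}\label{means}
|a(t)-a(s)|\leq Cs^{-1/2}\Lambda,\qquad s_0\leq s\leq t\leq\rho .
\end{equation}
We may assume $\delta\leq\frac12$. On $\{\rho/2<|y|<\rho\}$ we have
$\wD(\psi-a(\rho))=O(\rho^{-1-\tau}\Lambda)$. The rescaled interior
estimate and (\ref{annulus}) then give
\begin{equation}\label{point}
|\psi(y)-a(\rho)|\leq C_\delta\,\rho^{-1/2}\Lambda
\qquad\mbox{if }(1+\delta)|y|=\rho .
\end{equation}

Let $\psi\in\Hh(M)$. By (\ref{means}), its means converge to some
$\xi_\alpha$ on each end. Since $\tau>\frac12$, summing the squares
of (\ref{annulus}) shows that $\partial\psi\in L^2$, and Hardy's
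inequality gives $(\psi-\xi_\alpha)/|y|\in L^2$. So
\begin{equation}\label{HM}
\Hh(M)=\Big\{\sum\Psi_\alpha\xi_\alpha\Big\}.
\end{equation}
Moreover $\Psi_\alpha\to\mathrm{Id}$ at infinity in $M_\alpha$, by
(\ref{point}).

(a) Fix $\xi\in\mathbb C^2$. Using
$\Psi_\alpha\Psi_\alpha(x_n)^{-1}\xi$ in (\ref{Q}), we obtain
\[
\limsup Q_{\Omega_n,x_n}(\xi)\leq Q^\alpha(\xi).
\]
Let $\psi_n$ be the minimizers, $a_n$ their means on $M_\alpha$, and
$\rho_n=(1+\delta)|x_n|$. The energies are bounded and
$\psi_n(x_n)=\xi$, so (\ref{point}) gives
$\Lambda_n\leq C+C_\delta\rho_n^{-1/2}\Lambda_n$. Hence $\Lambda_n$ is
bounded and $a_n(\rho_n)\to\xi$. By (\ref{annulus}) and interior
estimates, $\psi_n$ is bounded at a fixed point of
$\{s_0/2<|y|<s_0\}$. By Proposition \ref{compact}, every subsequence
has a further subsequence converging smoothly on compact sets to some
$\psi\in\Hh(M)$. Passing to the limit in (\ref{means}) with
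$t=\rho_n$ gives $|a(s)-\xi|\leq Cs^{-1/2}$ for the means of $\psi$.
So $\psi$ has the asymptotic value $\xi$ on $M_\alpha$. By Fatou's
lemma, (\ref{HM}) and (\ref{witten}), along this subsequence
\[
\liminf Q_{\Omega_n,x_n}(\xi)\geq\E_M(\psi)\geq Q^\alpha(\xi).
\]

(b) By (\ref{HM}) and (\ref{witten}), the right hand side is the
least energy of a spinor $\psi\in\Hh(M)$ with $\psi(x)=\xi$. By
restriction, it bounds each $Q_{\Omega_n,x}(\xi)$ from above. If a
subsequence of $Q_{\Omega_n,x}(\xi)$ has a finite limit, then by
Proposition \ref{compact} the minimizers subconverge to such a
$\psi$. Fatou's lemma gives the opposite inequality. The last
statement follows from $m^2=\det Q$.

(c) By (\ref{witten}) and (\ref{Q}),
$Q^\alpha(\xi)\geq\sum_kQ_{U_k,z_k}(\Psi_\alpha(z_k)\xi)$. Now use
that $\sqrt{\det}$ is superadditive on nonnegative Hermitian
$2\times2$ matrices. \qed

Next we consider small spheres. Put
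\[
\mathsf E=\mathrm{Ric}+(\tr p)\,p-p^2-\mu g,\qquad
\mathsf B_{kl}=\epsilon_{kij}\conn_ip_{jl} .
\]
In vacuum these tensors are symmetric and trace free. They are the
electric and magnetic parts of the Weyl tensor.

\begin{theorem}\label{small}
Let $B_r$ be the geodesic ball of radius $r$ about an interior point
$x$. As $r\to0$,
\[
\PP(B_r,x)=\frac{4\pi r^3}{3}\cdot\frac{\mu e_0-J_ke_k}{8\pi}+o(r^3).
\]
If $\mu=0$ near $x$, then
\[
\PP(B_r,x)=\frac{r^5}{100}\Big[\big(|\mathsf E|^2+|\mathsf B|^2\big)e_0
+2\epsilon_{jlm}\mathsf E_{kl}\mathsf B_{km}\,e_j\Big]+o(r^5),
\]
where the bracket is the Bel-Robinson energy-momentum at $x$.
\end{theorem}

\pf Write the curvature of $\wconn$ as $F_{ij}=\epsilon_{ijk}F_k$. The
connection $\conn$ contributes
$-\frac\ii2(\mathrm{Ric}-\frac R2g)_{kl}\sigma_l$ to $F_k$. The terms
linear and quadratic in $p$ contribute $\frac12\mathsf B_{kl}\sigma_l$
and $\frac\ii2(\operatorname{cof}p)_{kl}\sigma_l$, where
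$\operatorname{cof}p$ is the cofactor matrix. Thus
$F_k=-\frac\ii2(\mathsf E+\ii\mathsf B)_{kl}\sigma_l$. Fix
$\xi\in\s_x$ and put $\chi_k=F_k(x)\xi$. Then
\begin{equation}\label{BR}
4|\chi|^2=\big(|\mathsf E|^2+|\mathsf B|^2\big)|\xi|^2
-2\epsilon_{jlm}\mathsf E_{kl}\mathsf B_{km}
\langle\xi,\sigma_j\xi\rangle .
\end{equation}

Use normal coordinates $ry$, with $y$ in the unit ball $\B$, and
trivialize $\s$ by $\wconn$-parallel transport along radial
geodesics. Then
\[
\wconn_{\partial/\partial y^i}=\partial_i+r^2A_i+O(r^3),\qquad
A_i\xi=\tfrac12\epsilon_{ikj}\chi_ky^j .
\]
The metric $r^{-2}g$, the fibre metric and the $\sigma_i$ differ from
their values at $x$ by $O(r)$. These estimates hold in
$C^1(\overline\B)$. From now on all norms refer to the variable $y$.

We need two facts for small $r$. First, the map
\[
r\wD:\{\eta\in C^{1,1/2}(\overline\B):\eta(0)=0\}\to
C^{0,1/2}(\overline\B)
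\]
has a uniformly bounded right inverse. For $\sigma_i\partial_i$, one
extends the right hand side, convolves with the fundamental solution
and subtracts a constant. The operator $r\wD$ is an $O(r)$
perturbation of $\sigma_i\partial_i$. Second, harmonic spinors satisfy
\begin{equation}\label{ball}
\|\psi-\psi(0)\|_{H^1(\B)}\leq C\|\wconn\psi\|_{L^2(\B)}+Cr^2|\psi(0)| .
\end{equation}
Indeed, if $a$ is the mean of $\psi$, the Poincar\'e inequality gives
$\|\psi-a\|_{H^1}\leq C\|\wconn\psi\|_{L^2}+Cr^2|a|$. The interior
estimate gives $|\psi(0)-a|\leq C\|\psi-a\|_{L^2}+Cr^2|a|$. These
imply (\ref{ball}), first on slightly smaller balls with uniform
constants and then on $\B$.

As $r\wD\xi=O(r^2)$, the first fact provides a competitor in
(\ref{Q}) of the form $\xi+O(r^2)$ in $C^1$. Hence
\[
Q_{B_r,x}(\xi)\leq\tfrac13r^3\langle\xi,\T(x)\xi\rangle+O(r^4).
\]
The minimizers therefore have $\|\wconn\psi\|_{L^2(\B)}=O(r)$, and
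converge to $\xi$ in $L^2(\B)$ by (\ref{ball}). The term containing
$\T$ gives the matching lower bound up to $o(r^3)$. This proves the
first formula.

In vacuum $\sigma_k\chi_k=0$. Multiplying by $\sigma_j$ gives
$\epsilon_{jkl}\sigma_l\chi_k=\ii\chi_j$. Put $f=y^j\chi_j$,
$\eta_0=\frac\ii{10}y^k\sigma_kf$ and
\[
\beta_i=\partial_i\eta_0+A_i\xi
=\Big[\tfrac\ii{10}(\sigma_i\chi_j+\sigma_j\chi_i)
+\tfrac12\epsilon_{ikj}\chi_k\Big]y^j .
\]
The two identities for $\chi$ give
\[
\sigma_i\beta_i=0,\qquad\partial_i\beta_i=0,\qquad
y^i\beta_i=\tfrac\ii5y^k\sigma_kf,\qquad\sigma_i\partial_if=0 .
\]
If $\zeta\in H^1(\B)$ and $\sigma_i\partial_i\zeta=0$, then
\[
\int_\B\langle\beta_i,\partial_i\zeta\rangle
=\int_{\partial\B}\big\langle\tfrac\ii5f,y^k\sigma_k\zeta\big\rangle
=\int_\B\partial_k\big\langle\tfrac\ii5f,\sigma_k\zeta\big\rangle=0 .
\]
So $\eta_0$ minimizes $\int_\B|\partial\eta+A\xi|^2$ subject to
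$\sigma_i(\partial_i\eta+A_i\xi)=0$. The symmetric and antisymmetric
terms in the bracket defining $\beta$ have squared norms
$\frac1{10}|\chi|^2$ and $\frac12|\chi|^2$. Since
$\int_\B y^jy^k=\frac{4\pi}{15}\delta_{jk}$, the minimum is
$\frac{4\pi}{25}|\chi|^2$.

Now $r\wD(\xi+r^2\eta_0)=O(r^3)$, so there is a competitor
$\xi+r^2\eta_0+O(r^3)$. It gives
$Q_{B_r,x}(\xi)\leq\frac{r^5}{25}|\chi|^2+O(r^6)$. Write the minimizer
as $\xi+r^2\eta_r$. By (\ref{ball}), $\eta_r$ is bounded in
$H^1(\B)$, and each weak limit satisfies the constraint above. Lower
semicontinuity gives
$\liminf r^{-5}Q_{B_r,x}(\xi)\geq\frac1{25}|\chi|^2$. With (\ref{BR}),
this proves the second formula. \qed

Finally we return to Zhang's quantities. Let $M$ be compact and
satisfy (\ref{horizon}). Let $\Sigma_1$ be a sphere; the other
components may have any genus. Let $\aleph$ map $\Sigma_1$
isometrically onto the boundary of a compact smooth region
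$\breve\Omega$ in an entire spacelike graph in $\R^{3,1}$. Denote by
$H_0$, $p_0$, $W_0$ the pullbacks of its boundary quantities, and
assume that
\[
\theta_0:=H_0+\varepsilon_1\tr(p_0|_{\Sigma_1})>0 .
\]
The convex surfaces in $\R^3$ and in the hyperboloids used in
\cite{Z3} have this property.

Matching tangent planes and outward normals identifies the two
spinor bundles along $\Sigma_1$, together with $\sigma_j$ and $D$. A
nonzero constant Weyl spinor $\breve\phi$ of $\R^{3,1}$ then gives a
spinor $\phi_0$ on $\Sigma_1$ without zeros, which satisfies
\begin{equation}\label{ref}
(D-\tfrac12W_0)\phi_0=0 .
\end{equation}
Put $\phi_0=0$ on the other components, and let $\phi$ be given by
Proposition \ref{exist}. Then $\phi|_{\Sigma_1}\not\equiv0$, because
$\phi_0$ cannot be a section of $\s^{\varepsilon_1}$ over a sphere.
In our notation the definition in \cite{Z3} reads
\begin{gather*}
m(\Sigma_1,\breve\phi)=\frac{\operatorname{area}(\Sigma_1)}
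{8\pi\int_{\Sigma_1}|\phi|^2}
\int_{\Sigma_1}\langle\phi,(W_0-W)\phi\rangle,\\
E^{loc}+|P^{loc}|=\max_{\breve\phi}m(\Sigma_1,\breve\phi),\qquad
E^{loc}-|P^{loc}|=\min_{\breve\phi}m(\Sigma_1,\breve\phi).
\end{gather*}
Here we take the two-dimensional space of constant spinors in
\cite{Z3} to be the Weyl spinors, in agreement with the limits
$E\pm|P|$ stated there.

\begin{theorem}\label{zhang}
Under these assumptions the following hold.
\begin{itemize}
\item[(a)] For disjoint domains $U_1,\dots,U_N$ in $M$ and points
$z_k\in U_k$,
\[
m(\Sigma_1,\breve\phi)\geq
\frac{\operatorname{area}(\Sigma_1)}{\int_{\Sigma_1}|\phi|^2}
\sum_kQ_{U_k,z_k}(\phi(z_k)).
\]
In particular $E^{loc}\geq|P^{loc}|$.
\item[(b)] If $E^{loc}=|P^{loc}|$, then $M$ carries a nonzero parallel
spinor, and each $\Sigma_i$ with $i\geq2$ is a torus with
$\theta_i=0$.
\item[(c)] $E^{loc}=0$ if and only if $l=1$ and $\aleph$ extends to an
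isometric embedding of $M$ in $\R^{3,1}$, with second fundamental
form $p$, whose outward conormal along $\Sigma_1$ is that of
$\breve\Omega$.
\end{itemize}
\end{theorem}

\pf We follow the estimate of \cite{Z3} and keep its remainder. By
(\ref{ref}), the self-adjointness of $D-\frac12W_0$, and
(\ref{chiral}) for the reference surface,
\[
\int_{\Sigma_1}\big\langle\phi,(D-\tfrac12W_0)\phi\big\rangle
=-\frac12\int_{\Sigma_1}\theta_0|\phi-\phi_0|^2 .
\]
Subtracting this from (\ref{boundary}) gives
\begin{equation}\label{identity}
\begin{aligned}
\int_{\Sigma_1}\langle\phi,(W_0-W)\phi\rangle
={}&8\pi\,\E_M(\phi)+\int_{\Sigma_1}\theta_0|\phi-\phi_0|^2\\
&+\sum_{i\geq2}\int_{\Sigma_i}\theta_i|\phi|^2 .
\end{aligned}
\end{equation}
Together with (\ref{Q}), this proves (a).

If $m(\Sigma_1,\breve\phi)=0$, then (\ref{identity}) shows that
$\phi$ is parallel and equals $\phi_0$ on $\Sigma_1$. For $i\geq2$,
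it restricts to a section of $\s^{\varepsilon_i}$ without zeros, and
$\theta_i|\phi|^2=0$. This proves (b).

Let $E^{loc}=0$. Then the preceding paragraph applies to every
$\breve\phi$, so the spinors $\phi$ span $\s$ everywhere. They cannot
all lie in one line bundle along $\Sigma_i$, hence $l=1$. As in the
proof of Theorem \ref{main}(b), the correspondence
$V(\phi)\mapsto V(\breve\phi)$ gives a closed $\R^{3,1}$-valued
1-form $\vartheta$ on $M$. Since $\phi=\phi_0$ on $\Sigma_1$, this
form equals $d\aleph$ on $T\Sigma_1$, and takes $\nu$ to the outward
conormal of $\breve\Omega$.

Let $\Pi:\R^{3,1}\to\R^3$ be the spatial projection, which is
injective on spacelike subspaces. Then $\Pi\vartheta$ is a closed
coframe, and defines a flat metric on $M$. Near $\Sigma_1$ it has a
primitive extending $\Pi\aleph$, which maps a thin collar of
$\Sigma_1$ onto an inner collar of the boundary of
$\Pi(\breve\Omega)$. Use it to glue $M$ to
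$\R^3\setminus\Pi(\breve\Omega)$. The result $\widehat M$ is complete
and flat, with a Euclidean end. By the equality case of the
Bishop-Gromov theorem it is isometric to $\R^3$. Since $\Sigma_1$ is a
sphere, van Kampen's theorem shows that $M$ is simply connected. So
$\vartheta=d\iota$ with $\iota|_{\Sigma_1}=\aleph$. The map
$\Pi\iota$, extended by the identity, is a local isometry
$\widehat M\to\R^3$, and hence a diffeomorphism. Thus $\iota$ is the
required embedding. Conversely, such an embedding gives $W=W_0$, and
so $E^{loc}=0$. \qed

\begin{remark}
Parallel spinors were used in a similar way for the rigidity of the
Dougan-Mason mass \cite{S1} and, when $H>|\tr(p|_\Sigma)|$, of the
Wang-Yau energy \cite{C}.
\end{remark}

\begin{remark}
When the Gauss curvature has minimum zero, \cite{Z3} defines
$E^{loc}$ as a limit over hyperbolic references. Suppose this limit
is zero. For each reference, choose an $L^2(\Sigma_1)$-orthonormal
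basis of the solutions $\phi$. By (\ref{identity}) their energies
tend to zero. The compactness argument of Proposition \ref{compact}
also gives
\[
\|\phi\|_{H^1(M)}\leq
C\big(\|\wconn\phi\|_{L^2(M)}+\|\phi\|_{L^2(\Sigma_1)}\big).
\]
So the bases subconverge to two independent parallel spinors, and
Theorem \ref{main}(b) applies to the whole interior of $M$.
\end{remark}

\section{Discussions}

The following example explains the role of the observer. Let
$r=|y|$ and $u_0=(1+r^2)^{-1/2}$, so that $u_0^4|dy|^2$ is a round
3-sphere with one point removed. The function $w_0=-r^2u_0'$
increases from $0$ to $1$. Given $L>0$, choose a smooth cutoff
$0\leq\zeta\leq1$ equal to $1$ on $[0,L]$ and to $0$ on
$[L+1,\infty)$. Put
\[
w(r)=\int_0^r\zeta w_0',\qquad
u(r)=1-\int_0^r\frac{w(s)}{s^2}\,ds,\qquad g=u^4|dy|^2,\quad p=0 .
\]
Then $u\geq u_0$ and $\Delta u=-w'/r^2\leq0$, so the dominant energy
condition holds. We have $u=u_0$ for $r\leq L$. For $r\geq L+1$ we
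have $u=c+b/r$, with $0<b<1$ and $0<c<u_0(L)<1/L$. Hence $g$ is
complete and asymptotically flat, with ADM mass $2bc<2/L$.

Suppose that a mass $\mathfrak m(\Omega,x)$ depends only on the data
in $\Omega$ and on $x$, is nondecreasing in $\Omega$, and tends to the
ADM mass on large coordinate balls for fixed $x$. This includes
masses which do not depend on $x$. A given round cap $\{r<r_0\}$
occurs in the example for every $L>r_0$, so its mass is at most
$2/L$ for all these $L$. Hence $\mathfrak m\leq0$ on every cap,
although the cap is filled with matter of positive density. The
limit for a fixed observer in Theorem \ref{adm}(b) therefore cannot
be made equal to the ADM mass by any change of definition which
keeps strict positivity and unconditional monotonicity.

Both masses can be computed on the balls $\Omega_r=\{|y|<r\}$ of this
example. By conformal covariance, the harmonic spinors are $u^{-2}$
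times the Euclidean ones. Zhang's spinor is
$\phi=(u(r)/u)^2\breve\phi$, which equals $\phi_0$ on the boundary.
So, whenever $H\geq0$, the masses of \cite{Z1} and \cite{Z3} both
equal the Brown-York mass $2u(r)w(r)$. This is strictly decreasing
for large $r$, contrary to the conjecture in \cite{Z1}.

For our mass take $x=0$. By uniqueness, $\xi\mapsto\psi_\xi$ commutes
with $SU(2)$. The Euclidean harmonic spinors which are homogeneous
polynomials of degree $d$ form the irreducible representation of
dimension $2d+2$. Hence only $d=0$ occurs, and $\psi_\xi=u^{-2}\xi$.
Then
\[
m(\Omega_r,0)=\frac1{8\pi}\int_{\partial\Omega_r}\nu(u^{-4})
=\frac{2w(r)}{u(r)^3}.
\]
This increases strictly, also across the neck and in the
Schwarzschild region. Its limit is the ADM mass divided by
$|\det\Psi_1(0)|=c^4$.

Like the energies of Zhang and Lott, and unlike those of
\cite{WY,AKY}, the vector $\PP(\Omega,x)$ depends on the spacelike
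hypersurface and not only on its boundary. We do not know whether a
quantity independent of the hypersurface can have the properties in
Theorems \ref{main} and \ref{adm}.

\end{document}
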